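# Dynamic polymers at all slopes: invariant measures, synchronization, and exceptional directions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stochastic gradient flow of a semi-infinite directed polymer in a random potential. For almost every potential we prove that the invariant measures are exactly the Gibbs measures, that ordering by noise holds, and that the One Force–One Solution principle holds precisely outside a countable set of slopes. No ergodicity or flatness of the potential is assumed. We then prove that the exceptional slopes are dense whenever the potential contains a Gaussian component, however small, with slowly decaying spatial correlations. This proves two conjectures of Bakhtin and Chen and disproves two others.

## 1. Introduction

### 1.1. Setting

A polymer is a real sequence $x=(x_k)_{k\ge1}$, with $x_0=0$. Write $x\preceq y$ if $x_k\le y_k$ for all $k$, and use the same symbol for stochastic order. Let $\underline v(x)$ and $\overline v(x)$ be the lower and upper limits of $x_k/k$, and put
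$$\|x\|=\sup_k|x_k|/k,\qquad \mathbb L=\{x:\|x\|<\infty\},\qquad S(v)=\{x:x_k/k\to v\}.$$
These spaces carry the product $\sigma$-algebra. Fix $\beta>0$. The dynamics is
$$dX_k=\big(X_{k-1}-2X_k+X_{k+1}-F_k'(X_k)\big)\,dt+\sqrt{2/\beta}\,dW_k,\qquad k\ge1, \tag{1.1}$$
with independent two-sided Brownian motions $W_k$. Its solution maps on $\mathbb L$ are denoted $\Phi^{s,t}$. Our standing assumption is:

**(A)** The $F_k$ are i.i.d. stationary processes on $\mathbb R$ with $C^2$ paths. Moreover $\mathbb Ee^{-\beta F_1(0)}<\infty$, and $\mathbb E\exp(\eta\|F_1\|_{C^2[-1,1]})<\infty$ for some $\eta>0$.

A probability measure on $\mathbb R^{\mathbb N}$ is *Gibbs* (an infinite volume polymer measure) if, for every $n$, the conditional density of $(x_k)_{k<n}$ given $(x_k)_{k\ge n}$ is proportional to $e^{-\beta H_n}$, where
$$H_n(x)=\sum_{k=1}^n\Big[\tfrac12(x_k-x_{k-1})^2+F_k(x_k)\Big].$$

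### 1.2. Previous results

Bakhtin and Li [BL] proved, for spatially ergodic potentials, that each fixed $S(v)$ almost surely carries a unique Gibbs measure. Bakhtin and Chen [BC] assume (A), spatial ergodicity, and the presence of arbitrarily large, almost flat regions in the potential. Their main theorem states that:

- Gibbs measures are invariant.
- For each *fixed* $v$, almost surely, the dynamics on $S(v)$ is uniquely ergodic and mixing. It also satisfies One Force–One Solution (1F1S): there is a unique stationary nonanticipating global solution, and it is a one-point pullback attractor.
- Solutions with different slopes eventually become ordered.

They conjectured the following (Sections 1.2, 1.3 and 7.2 of [BC]).

- **(C1)** Ordering by noise holds without flat regions, for instance for periodic potentials.
- **(C2)** Almost surely, the invariant measures are the Gibbs measures, and the ergodic ones are the extreme Gibbs measures.
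- **(C3)** Almost surely, *every* $S(v)$ carries a unique ergodic measure and a unique extreme Gibbs measure.
- **(C4)** Almost surely, the global solution is continuous in $v$ on all of $\mathbb R$.

They observe that Fritz's theorem [Fr] on the equivalence of invariance and the Gibbs property applies when the potential is bounded. I know of no later improvement of their dynamical results.

For static lattice polymers, Janjigian and Rassoul-Agha [JR] confined non-uniqueness to an exceptional set of directions, given regularity of the free energy. Whether that set is nonempty was left open. It was later shown to be dense for the inverse-gamma polymer [BFS] and for the KPZ equation [GRSS]; see [JRS] for a recent account. To my knowledge, exceptional directions at positive temperature have been exhibited only in exactly solvable models.

### 1.3. New results

**Theorem 1.** *Assume (A). For almost every $F$ the following hold.*

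**(a)** *A probability measure on $\mathbb L$ is invariant if and only if it is Gibbs. Every Gibbs measure is carried by $\mathbb L$. The ergodic measures are the extreme Gibbs measures, and each is carried by a single $S(v)$.*

**(b)** *For every $v\in\mathbb R$ there are ergodic measures $\mu_{v-},\mu_{v+}$ on $S(v)$ such that $\mu_{v-}\preceq\nu\preceq\mu_{v+}$ for every invariant $\nu$ on $S(v)$. The set $\mathcal E(F)=\{v:\mu_{v-}\ne\mu_{v+}\}$ is at most countable.*

**(c)** *There are stationary nonanticipating global solutions $\xi_{v-}(t)\preceq\xi_{v+}(t)$ in $S(v)$, with laws $\mu_{v\pm}$, with the following property. For almost every $W$, simultaneously for all $v,t\in\mathbb R$ and $y\in S(v)$,*
$$\big\|(\xi_{v-}(t)-\Phi^{s,t}y)^+\big\|+\big\|(\Phi^{s,t}y-\xi_{v+}(t))^+\big\|\longrightarrow0\qquad(s\to-\infty).$$

**(d)** *For every $v\notin\mathcal E(F)$, unique ergodicity, mixing and 1F1S hold on $S(v)$. For every $v\in\mathcal E(F)$ all three fail, and $\xi_{v-}(0)\ne\xi_{v+}(0)$ almost surely.*

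**(e)** *For almost every $W$ and all $x,y\in\mathbb L$ with $\overline v(y)<\underline v(x)$, we have $\Phi^{0,t}y\preceq\Phi^{0,t}x$ for all large $t$.*

*Moreover, $\mathbb P(v\in\mathcal E(F))=0$ for each fixed $v$.*

This contains the main theorem of [BC] under weaker hypotheses, and proves (C1) and (C2). The exceptional set is empty when $F\equiv0$. In general it cannot be removed.

**Theorem 2.** *Assume (A), and suppose $F=F^0+G$ with $F^0$ and $G$ independent. Suppose the $G_k$ are i.i.d. centered stationary Gaussian processes with $C^2$ paths, whose spectral density satisfies*
$$\sigma(\omega)\ge c\,|\omega|^{\alpha-1}(1+|\omega|)^{-p}$$
*for some $c,p>0$ and $0<\alpha\le10^{-3}$. Then $\mathcal E(F)$ is almost surely dense in $\mathbb R$.*

For example, take $F^0=0$ and $\sigma(\omega)=c|\omega|^{\alpha-1}(1+\omega^2)^{-4}$, at any temperature. This potential satisfies all hypotheses of [BC]. Fernique's theorem gives (A), and absolute continuity of the spectrum gives spatial mixing. Flat regions exist by ergodicity, since $0$ lies in the support of a centered Gaussian measure.

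Thus (C3) is false. So is (C4), because the right-continuous global solution of [BC] is $\xi_{v+}$, which jumps at every point of $\mathcal E(F)$.

I have not optimized the bound on $\alpha$. The proof does not cover short-range potentials, and it does not determine the number of ergodic measures at an exceptional slope.

### 1.4. Results used without proof

Replacing $x$ by $\sqrt\beta x$ and $F_k$ by $\beta F_k(\cdot/\sqrt\beta)$ preserves all hypotheses, so **we take $\beta=1$**. We use the following known facts.

**(F1)** [BC, Sections 3, 4 and 5.1; these results use neither ergodicity nor flatness.] For almost every $F$,
$$|F_k'(r)|\le C_F(1+\log k+\log_+|r|). \tag{1.2}$$
On a shift-invariant set of $W$ of full measure, (1.1) defines a continuous, order-preserving cocycle on $\mathbb L$. Each set $\{a\le\underline v\le\overline v\le b\}$ is forward invariant. Each Gibbs measure carried by $\mathbb L$ is invariant. Each $S(v)$ is Polish in the norm, and its Borel $\sigma$-algebra is the product one.

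**(F2)** [Cr; see also BC, Section 7.2.] Let $\mu$ be an invariant measure of a continuous white-noise cocycle on a Polish space. Then almost surely $\mu(\Phi^{s,0})^{-1}$ converges weakly as $s\to-\infty$, and the limit has expectation $\mu$.

**(F3)** [BR] Let $\nu$ be a probability measure on $\mathbb R^n$ and $b\in L^2(\nu;\mathbb R^n)$. Suppose $\int(\Delta\varphi+b\cdot\nabla\varphi)\,d\nu=0$ for all $\varphi\in C_c^\infty$. Then $\nu$ has a density $p$ with $\sqrt p\in W^{1,2}$. Moreover $\nabla p/p$ is the orthogonal projection of $b$ onto the closure of $\{\nabla\varphi:\varphi\in C_c^\infty\}$ in $L^2(\nu;\mathbb R^n)$.

**(F4)** [Ge, Chapter 7.] Every Gibbs measure is a mixture of extreme ones. Extreme Gibbs measures are tail trivial and mutually singular.

## 2. Gibbs measures

For ergodic potentials, most of this section is contained in [BL, BC]. We give short proofs that use only (A).

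Let $g$ be the standard normal density. With $x_m=x$ and $x_n=z$, define
$$Z_{m,n}(x,z)=\int\prod_{k=m+1}^n g(x_k-x_{k-1})e^{-F_k(x_k)}\,dx_{m+1}\cdots dx_{n-1}.$$
The normalized integrand is the *bridge* from $(m,x)$ to $(n,z)$. Write $\rho_n^z$ for the bridge from $(0,0)$ to $(n,z)$. Given a horizon $N$, let $Q_x^v$ be the mixture of bridges from $(0,x)$ to $(N,z)$ with weights proportional to $Z_{0,N}(x,z)e^{vz}dz$. All these integrals converge by (1.2).

**Monotonicity.** The functions $g(x-y)$ and $e^{vz}$ are totally positive of order two. Hence so is $Z_{m,n}$, bridges increase stochastically in both endpoints, and $Q^v_x$ increases stochastically in $x$ and $v$ [KR].

**Symmetry.** For deterministic $(a_k)$, the potentials $(F_k(\cdot+a_k))_k$ and $F$ have the same law. Affine sequences $a_k$ give translations and shears. These map bridges to bridges and Gibbs measures to Gibbs measures, and a shear shifts the parameter $v$ of $Q_x^v$.

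**Lemma 3.** *Let $\pi$ be either $Q_x^v$, with $y_k=x+vk$, or the bridge from $(0,x)$ to $(N,z)$, with $y_k=x+k(z-x)/N$. For $1\le k\le N$ and $u\ge0$,*
$$\mathbb E\,\pi\big(|x_k-y_k|>uk^{3/4}\big)\le Ce^{-cu^2}.$$
*The constants depend only on the law of $F$. For bridges, the same bound holds with $(N-k)^{3/4}$ in place of $k^{3/4}$.*

*Proof.* We combine martingale concentration, as in [CSY], with the tilting argument of [Me]. By symmetry assume $y\equiv0$. Then $\pi$ is a centered Gaussian walk or bridge, reweighted by $e^{-\sum F_j(x_j)}/Z(F)$.

Let $Z_j$ be $Z(F)$ with $F_j$ replaced by zero. Then $Z/Z_j$ is the average of $e^{-F_j}$ against a probability measure independent of $F_j$. By (A) and Jensen's inequality, with $\kappa=\min(1,\eta)$,
$$\mathbb E\big[e^{\kappa|\log(Z/Z_j)|}\,\big|\,F_i,\ i\ne j\big]\le C.$$
Condition on $(F_i)_{i>m}$ and reveal $F_1,\dots,F_m$ in turn. The $j$th martingale difference of $\log Z$ equals that of $\log(Z/Z_j)$, so it has a uniformly bounded conditional exponential moment. The exponential Markov inequality, with parameter of order $m^{-1/2}$, gives
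$$\mathbb P\big(\big|\log Z-\mathbb E[\log Z\mid F_i,\ i>m]\big|>s\sqrt m\big)\le Ce^{-cs}. \tag{2.1}$$

Let $k<m\le\min(2k,N)$. Set $\psi_j=\lambda(\min(j,k)-jk/m)$ for $j\le m$, and $\psi_j=0$ afterwards. Shifting the Gaussian path by $\psi$ gives
$$\log\int e^{\lambda(x_k-kx_m/m)}\,d\pi\le\tfrac12\lambda^2k+\log Z(F^\psi)-\log Z(F),\qquad F_j^\psi=F_j(\cdot+\psi_j).$$
The two logarithms on the right have the same conditional law given $(F_i)_{i>m}$. By (2.1), their difference exceeds $u^2\sqrt k/4$ with probability at most $Ce^{-cu^2}$. Taking $\lambda=\pm uk^{-1/4}$ yields
$$\mathbb E\,\pi\big(|x_k/k-x_m/m|>uk^{-1/4}\big)\le Ce^{-cu^2}.$$
For the walk, the shift $\psi_j=\lambda j$ gives in the same way $\mathbb E\pi(|x_N/N|>uN^{-1/4})\le Ce^{-cu^2}$. For the bridge, $x_N=0$.

Now telescope $x_k/k$ along the times $\min(2^ik,N)$. The subgaussian norms of the terms sum to at most $Ck^{-1/4}$. The last assertion follows by reversing time. ∎

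A *test function* will mean a bounded continuous increasing function of finitely many coordinates.

**Proposition 4.** *Almost surely the following hold.*

1. *Every $S(v)$ carries a smallest and a largest Gibbs measure $\mu_{v-},\mu_{v+}$, and both are extreme. The measures $\mu_{w\pm}$ converge weakly to $\mu_{v-}$ as $w\uparrow v$, and to $\mu_{v+}$ as $w\downarrow v$.*
2. *The set $\mathcal E=\{v:\mu_{v-}\ne\mu_{v+}\}$ is at most countable and contains no rational. Write $\mu_v=\mu_{v\pm}$ for $v\notin\mathcal E$. For rational $w$, $\int\|x\|^2d\mu_w<\infty$.*
3. *Each extreme Gibbs measure is carried by one $S(v)$.*

*For each fixed $v$, we have $\mathbb P(v\in\mathcal E)=0$, and $Q_0^v(\varphi)\to\mu_v(\varphi)$ in probability as $N\to\infty$ for every test function $\varphi$.*

*Proof. Existence.* For rational $w$ let $V_N=\sum_{k\le N}|x_k-wk|^{16}k^{-14}$. Lemma 3 gives $\sup_N\mathbb EQ_0^w(V_N)<\infty$. By Fatou's lemma, $Q_0^w(V_N)$ is almost surely bounded along a subsequence. Take a weak limit $\mu_w$ along a further subsequence. It is Gibbs because bridges depend continuously on their endpoints. It satisfies $\int V_\infty\,d\mu_w<\infty$, so it is carried by $S(w)$ and $\int\|x\|^2d\mu_w<\infty$.

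*Comparison.* For a Gibbs measure $\mu$, a test function $\varphi$ and large $n$, we have $\mu(\varphi)=\int\rho_n^{x_n}(\varphi)\,\mu(dx)$. By monotonicity, along any sequence $n\to\infty$,
$$\mu(\overline v<w)=1\ \text{ and }\ z_n\ge wn\quad\Longrightarrow\quad\mu(\varphi)\le\liminf\rho_n^{z_n}(\varphi). \tag{2.2}$$
The symmetric statement also holds. Taking $z_n=wn$ shows that Gibbs measures with distinct slopes are stochastically ordered.

Define $\mu_{v\pm}$ as the monotone limits of $\mu_w$ along rationals. They are Gibbs. By Strassen's coupling theorem they are carried by $S(v)$. They bracket every Gibbs measure on $S(v)$, and are therefore extreme. This gives assertion 1. The set $\mathcal E$ is the jump set of the monotone function $v\mapsto\int\sum_k2^{-k}\arctan x_k\,d\mu_{v+}$, so it is at most countable.

*Fixed slopes.* By (2.2),
$$\mu_{v+}(\varphi)=\inf_{w\in\mathbb Q,\ w>v}\ \limsup_n\rho_n^{wn}(\varphi), \tag{2.3}$$
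and symmetrically for $\mu_{v-}$. So these measures are jointly measurable in $(F,v)$. By shear symmetry $\mathbb P(v\in\mathcal E)$ does not depend on $v$, and by Fubini's theorem it is zero. This gives assertion 2.

For $w>v$ we have
$$Q_0^v(\varphi)\le\rho_N^{wN}(\varphi)+2\|\varphi\|_\infty\, Q_0^v(x_N>wN).$$
Together with Lemma 3, (2.3) and the symmetric bounds, this proves the convergence in probability.

*Slopes of extreme measures.* Let $\mu$ be extreme. Then $\underline v=a$ and $\overline v=b$ almost surely, for constants $a\le b$ in $[-\infty,\infty]$. Backward martingale convergence gives $\rho_n^{x_n}(\varphi)\to\mu(\varphi)$ almost surely. For rational $w<b$, apply (2.2) to $\mu_w$ along a subsequence on which $x_n/n\to b$. We get $\mu_w\preceq\mu$, so $a\ge w$. Hence $a=b$.

If $b=\infty$, then $\mu$ dominates every $\mu_w$. This is impossible: by shear symmetry and monotonicity, almost surely $\mu_w(x_1\le R)\to0$ as $w\to\infty$, for every $R$. The case $a=-\infty$ is symmetric. ∎

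## 3. Invariant measures with second moments are Gibbs

We use the entropy-production method of Holley–Stroock [HS] and Fritz [Fr]. The point is that the logarithmic bound (1.2) is just enough to control the boundary term.

**Proposition 5.** *Fix $F$ as in (F1). If $\nu$ is invariant on $\mathbb L$ and $\int x_k^2\,d\nu\le Ck^2$ for all $k$, then $\nu$ is Gibbs.*

*Proof.* In this proof $E$ denotes integration against $\nu$. Let $b_k\in L^2(\nu)$ be the drift in (1.1), and set
$$m_k=Ex_k^2,\qquad d_k=E(x_{k+1}-x_k)^2.$$

*Step 1: an energy bound.* Itô's formula for $X_k^2$ and stationarity give $E[x_kb_k]=-1$. Equivalently,
$$d_k+d_{k-1}=m_{k+1}-2m_k+m_{k-1}+2-2E[x_kF_k'(x_k)].$$
By (1.2) and $\log_+|r|\le\log k+|r|/k$, the last expectation is $O(k\log(2k))$. Summing gives $\sum_{k\le n}d_k\le Cn^2\log(2n)$. By Cauchy–Schwarz, $\sum_{n<k\le2n}1/d_k\ge c/\log(2n)$. Summing over $n=2^j$, we obtain
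$$\sum_k1/d_k=\infty. \tag{3.1}$$

*Step 2: currents.* By Itô's formula, the law of $(x_1,\dots,x_n)$ satisfies the hypothesis of (F3) with drift
$$b^n=E[(b_1,\dots,b_n)\mid x_1,\dots,x_n].$$
Let $p_n$ be its density, and set
$$J^n=b^n-\nabla p_n/p_n,\qquad I_n=E|J^n|^2.$$
By (F3), $J^n$ is orthogonal to the closure of the gradients, and in particular to $\nabla p_n/p_n$. That closure also contains $\nabla H_n$. Indeed, $|H_n|\le C_n(1+|x|^2)$ and $|\nabla H_n|\le C_n(1+|x|)$, so one can cut off at a large radius and mollify. Since
$$b^n=-\nabla H_n+e_n\,E[x_{n+1}-x_n\mid x_1,\dots,x_n],$$
we conclude that
$$I_n=E\big[J_n^n\,(x_{n+1}-x_n)\big]\le\big(d_n\,E|J_n^n|^2\big)^{1/2}.$$

For $k<n$, integrating $\partial_kp_n$ in $x_n$ shows that $E[J_k^n\mid x_1,\dots,x_{n-1}]=J_k^{n-1}$. Jensen's inequality gives $I_n\ge I_{n-1}+E|J_n^n|^2$. Therefore
$$I_n^2\le d_n(I_n-I_{n-1}).$$
If some $I_m$ were positive, then $1/d_n\le1/I_{n-1}-1/I_n$ for all $n>m$, contradicting (3.1). So every $J^n$ vanishes.

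*Step 3: the Gibbs property.* For $k<n$ we now have $\partial_kp_n=-(\partial_kH_n)p_n$. Hence $p_ne^{H_n}$ depends only on $x_n$. As this holds for every $n$, the measure $\nu$ is Gibbs. ∎

## 4. Proof of Theorem 1

Fix $F$ as in (F1) and Proposition 4, and let $P_t$ be the Markov semigroup. In [BC], synchronization is deduced from ordering by noise. We argue in the opposite direction. The passage from ergodicity and monotonicity to synchronization is in the spirit of [FGS].

**Step 1: two observations.** Let $w$ be rational and $\mu_w(A)>0$. By the mean ergodic theorem in $L^2(\mu_w)$, the time averages of $\mu_w(\cdot\mid A)P_t$ converge to an invariant measure with bounded density with respect to $\mu_w$. By Proposition 5 the limit is Gibbs. It is carried by $S(w)$, so it equals $\mu_w$.

Next, as observed in [BC], for $y\in\mathbb L$,
$$\mu_w(x\succeq y)>0\ \text{ if }\overline v(y)<w,\qquad\mu_w(x\preceq y)>0\ \text{ if }\underline v(y)>w. \tag{4.1}$$
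Indeed, for some $n$ the required inequalities hold for all $k\ge n$ with positive probability, and bridges have positive densities.

**Step 2: synchronization at rational slopes.** Let $y,y'\in S(w)$ and take rationals $w^-<w<w^+$. Put
$$\lambda^+=\mu_{w^+}(\cdot\mid x\succeq y\vee y'),\qquad\lambda^-=\mu_{w^-}(\cdot\mid x\preceq y\wedge y').$$
For a test function $\varphi$, order preservation gives
$$E_W\big|\varphi(\Phi^{-t,0}y)-\varphi(\Phi^{-t,0}y')\big|\le\lambda^+P_t\varphi-\lambda^-P_t\varphi.$$
By Step 1, the time average of the right side tends to $\mu_{w^+}(\varphi)-\mu_{w^-}(\varphi)$. This can be made arbitrarily small, since $w\notin\mathcal E$. So the time average of the left side tends to zero.

Integrate in $y,y'$ against $\mu_w$. The limit measure $\chi$ given by (F2) then satisfies
$$E_W\iint|\varphi(y)-\varphi(y')|\,\chi(dy)\,\chi(dy')=0.$$
Taking $\varphi=\arctan x_k$ for each $k$ shows that $\chi$ is a point mass.

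Apply this at all integer times and use continuity of the flow. On a single event of full probability, for all rational $w$ and all real $t$,
$$\mu_w(\Phi^{s,t})^{-1}\longrightarrow\delta_{\xi_w(t)}\quad\text{weakly on }(S(w),\|\cdot\|)\quad\text{as }s\to-\infty. \tag{4.2}$$
By construction, $\xi_w$ is a stationary nonanticipating global solution with law $\mu_w$.

**Step 3: proof of (c).** Work on this event. Let $w<\underline v(y)$ and $\varepsilon>0$. By (4.1) and (4.2), for all sufficiently negative $s$ there is $x\preceq y$ with $\|\Phi^{s,t}x-\xi_w(t)\|<\varepsilon$. Using order preservation and the symmetric argument, we get
$$\|(\xi_w(t)-\Phi^{s,t}y)^+\|+\|(\Phi^{s,t}y-\xi_{w'}(t))^+\|\to0 \tag{4.3}$$
whenever $w<\underline v(y)\le\overline v(y)<w'$ with $w,w'$ rational. In particular $\xi_w\preceq\xi_{w'}$.

Define $\xi_{v-}=\sup_{w<v}\xi_w$ and $\xi_{v+}=\inf_{w>v}\xi_w$. These lie in $S(v)$ and have laws $\mu_{v\pm}$. The limits also hold in norm. Indeed, for $w_0<w<v$,
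$$0\le(\xi_{v-}-\xi_w)_k/k\le(\xi_{v-}-\xi_{w_0})_k/k,$$
and the right side tends to $v-w_0$ as $k\to\infty$. The same argument applies to $\xi_{v+}$. By continuity of the flow, $\xi_{v\pm}$ are global solutions, and (4.3) gives (c).

**Step 4: proof of (a) and (b).** Let $\nu$ be invariant on $\mathbb L$. The set $\{-M\le\underline v\le\overline v\le M\}$ is forward invariant. Hence, for large integers $M$, the measure $\nu_M$ obtained by conditioning on it is invariant.

By invariance, (4.3) and the reverse Fatou lemma, for every $R$,
$$\int\min(x_k^2,R)\,d\nu_M\le\int x_k^2\,d\mu_{-M-1}+\int x_k^2\,d\mu_{M+1}\le C_Mk^2.$$
So $\nu_M$ is Gibbs by Proposition 5. Letting $M\to\infty$ shows that $\nu$ is Gibbs.

Conversely, every Gibbs measure is carried by $\mathbb L$, by Proposition 4 and (F4). It is then invariant by (F1). The two convex sets coincide, and therefore so do their extreme points. The rest of (a) and (b), and the last sentence of the theorem, follow from Proposition 4.

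**Step 5: proof of (d).** If $v\notin\mathcal E$, then $\xi_{v-}$ and $\xi_{v+}$ are ordered and have the same law, so they coincide almost surely. By (c) they form a one-point pullback attractor. This implies mixing and unique ergodicity.

Let $\xi'$ be another stationary nonanticipating global solution in $S(v)$. Then $\xi'(s)$ has a fixed law and is independent of $\Phi^{s,t}$. For any fixed $y\in S(v)$, it follows that $\|\Phi^{s,t}\xi'(s)-\Phi^{s,t}y\|\to0$ in probability. Hence $\xi'=\xi_{v+}$.

If $v\in\mathcal E$, then $\mu_{v\pm}$ are distinct invariant measures. They are mutually singular by (F4), so $\xi_{v-}(0)\ne\xi_{v+}(0)$ almost surely.

**Step 6: proof of (e).** For rationals $w_1<w_2$, the coordinates of $z=\xi_{w_2}-\xi_{w_1}$ are nonnegative $C^1$ functions of $t\in\mathbb R$. If $z_k(0)=0$, then
$$0=\dot z_k(0)=z_{k-1}(0)+z_{k+1}(0).$$
By induction all later coordinates vanish, which contradicts $z_k(0)/k\to w_2-w_1$. Hence $\inf_kz_k(0)/k>0$.

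Let $y'_k=wk+c$ and $x'_k=w'k-c$, with rationals $w<w'$ and $c\in\mathbb N$. Choose $w<w_1<w_2<w'$. By (4.3) and the strict gap just proved, almost surely $\Phi^{-t,0}y'\preceq\Phi^{-t,0}x'$ for all large $t$. By stationarity of the noise, the probability that $\Phi^{0,t}y'\preceq\Phi^{0,t}x'$ tends to one.

Order persists once it is reached. So almost surely each of these countably many pairs becomes ordered forever. Any $x,y$ as in (e) satisfy $y\preceq y'$ and $x'\preceq x$ for one such pair. ∎

## 5. Proof of Theorem 2

We compare polymers with slopes $0$ and $\varepsilon$. The logarithm of the ratio of their partition functions increases in the starting point, and its zero is the position of a viscous shock. We show that the width of this shock is tight, uniformly in $\varepsilon$. This turns out to be incompatible with continuity of $v\mapsto\mu_v$.

Viewing the environment from a shock follows Dunlap and Ryzhik [DR]. That slow decay of correlations makes the exponent $3/4$ nearly sharp is due to Lacoin [La].

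Throughout this section $\delta=10^{-3}$. Constants, and the meaning of "large", depend only on the law of the potential, and never on $\varepsilon$ or $N$.

### 5.1. Shocks

Fix $\varepsilon>0$ and a horizon $N$. For $k<N$ let
$$U_k^v(x)=\int Z_{k,N}(x,z)e^{vz}dz,\qquad D_k=\log(U_k^\varepsilon/U_k^0).$$
Set also $U_N^v(z)=e^{vz}$ and $D_N(z)=\varepsilon z$. Then $e^{D_k(x)}$ is the average of $e^{D_{k+1}}$ against the density proportional to $g(y-x)e^{-F_{k+1}(y)}U^0_{k+1}(y)$. This is an exponential family in $x$, so by induction $D_k$ is smooth and strictly increasing.

Let $\theta_aF=(F_k(\cdot+a))_k$. Then
$$D_k(x;\theta_aF)=D_k(x+a;F)-\varepsilon a. \tag{5.1}$$
Thus $D_k(x)-\varepsilon x$ is stationary, and $D_k$ maps $\mathbb R$ onto $\mathbb R$. Let $Y_k$ be the zero of $D_k$.

For measurable $\Psi\ge0$ we have the Palm formula
$$\mathbb E\big[D_0'(0)\Psi(F)\big]=\varepsilon\,\mathbb E\,\Psi(\theta_{Y_0}F). \tag{5.2}$$
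To prove it, write the left side as $\mathbb E\int_0^1D_0'(x)\Psi(\theta_xF)\,dx$ and substitute $s=D_0(x)$. By (5.1), $D_0^{-1}(s)=s/\varepsilon+Y_0(\theta_{s/\varepsilon}F)$. The expression therefore equals
$$\int\mathbb E\big[\mathbf 1\{Y_0+s/\varepsilon\in[0,1]\}\,\Psi(\theta_{Y_0}F)\big]ds,$$
which is the right side of (5.2).

Define the event that the shock is wide:
$$B_k(\ell)=\big\{\text{the interval }\{x:|D_k(x)|\le\ell^{1/5}\}\text{ has length greater than }\ell\big\}.$$
By (5.1) and Fubini's theorem, that interval has mean length $2\ell^{1/5}/\varepsilon$. Hence
$$\mathbb P(B_0(\ell))\le2\ell^{-4/5}/\varepsilon. \tag{5.3}$$
Put $q_\varepsilon(\ell)=\limsup_{N\to\infty}\mathbb P(B_0(\ell))$. The main estimate removes the factor $1/\varepsilon$.

**Proposition 6.** *There is $\ell_0$ such that $q_\varepsilon(\ell)\le2\ell^{-\delta}$ for all $\ell\ge\ell_0$ and all $\varepsilon>0$.*

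### 5.2. Three estimates

Let $n<N$ be large, and set
$$T=n^{3/4+\delta},\qquad\mathcal W=[-3T,3T],\qquad\mathcal R=[-4T,4T].$$

**Cross ratios.** For intervals $J=[x,x']$ and $I=[z,z']$, let
$$\Gamma(J,I)=\log\frac{Z_{0,n}(x,z)\,Z_{0,n}(x',z')}{Z_{0,n}(x,z')\,Z_{0,n}(x',z)}.$$
This is nonnegative by total positivity, and additive in each interval. Consequently, for any two nonzero finite measures $\lambda,\lambda'$ on $I$,
$$\operatorname*{osc}_{x\in J}\ \log\frac{\int Z_{0,n}(x,z)\,\lambda(dz)}{\int Z_{0,n}(x,z)\,\lambda'(dz)}\le\Gamma(J,I). \tag{5.4}$$
By symmetry, $\mathbb E\log Z_{0,n}(x,z)=c_n-(z-x)^2/(2n)$. Therefore
$$\mathbb E\,\Gamma(J,I)=|J||I|/n. \tag{5.5}$$
Also, $\partial_x\log Z_{0,n}(x,z)$ is the mean first step of the bridge. By Lemma 3 it has bounded moments of every order when $|z-x|\le n$. So for every $p<\infty$ and $J\subset\mathcal W$,
$$\|\Gamma(J,\mathcal R)\|_{L^p}\le C_p|J|. \tag{5.6}$$

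**Lemma 7 (straightness near the shock).** *If $\varepsilon\le n^{-1/4}$, then with probability at least $1-1/n$,*
$$Q_x^v(|x_n-x|\le T)\ge3/4\quad\text{for }v\in\{0,\varepsilon\}\text{ and all }|x-Y_0|\le5T. \tag{5.7}$$

*Proof.* Let $A_a$ be the event that $Q_x^v(|x_n-x-an|>T)>1/4$ for some $v\in\{a,a+\varepsilon\}$ and some $|x|\le5T$. Let $\bar x(v)$ be the mean of $x_1$ under $Q_0^v$. It increases in $v$, and $D_0'(0)=\bar x(\varepsilon)-\bar x(0)$. By (5.2) and shear symmetry, for every $a$,
$$\varepsilon\,\mathbb P\big((5.7)\text{ fails}\big)=\mathbb E\big[(\bar x(a+\varepsilon)-\bar x(a))\mathbf 1_{A_a}\big]. \tag{5.8}$$

Let $A^*$ be the event that $Q_x^v(|x_n-x|>T/2)>1/8$ for some $v\in\{0,n^{-1/4}\}$ and some integer $|x|\le5T+1$. Lemma 3 gives $\mathbb P(A^*)\le CTe^{-cn^{2\delta}}$. By monotonicity in $x$ and $v$, we have $A_a\subset A^*$ whenever $[a,a+\varepsilon]\subset[0,n^{-1/4}]$.

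Sum (5.8) over $a=j\varepsilon$ with $0\le j<\lfloor n^{-1/4}/\varepsilon\rfloor$. Using Cauchy–Schwarz and Lemma 3,
$$\tfrac12n^{-1/4}\,\mathbb P\big((5.7)\text{ fails}\big)\le\mathbb E\big[(\bar x(n^{-1/4})-\bar x(0))\mathbf 1_{A^*}\big]\le C\,\mathbb P(A^*)^{1/2}.\qquad∎$$

The next lemma is the only place where the Gaussian component is used.

**Lemma 8 (separated endpoints rarely tie).** *Let $\lambda$ be a deterministic positive continuous function, and put $f_I(x)=\log\int_IZ_{0,n}(x,z)\lambda(z)\,dz$. Let $I\subset\mathcal R$ be an interval and $I'\subset\mathcal R$ a union of one or two intervals, all nondegenerate. Suppose $\operatorname{dist}(I,I')\ge r$, where $n^{1/3}\le r\le n^{3/4-\delta}$. Then for every nonempty compact $X\subset\mathcal W$ and every $u\ge1$,*
$$\mathbb P\Big(\big|\max_X(f_I-f_{I'})\big|\le u\Big)\le Cu\,r^{-2/3}n^\delta,$$
*with $C$ independent of $\lambda$.*

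*Proof.* Let $\tau=\lfloor r^{4/3}n^{-\delta}\rfloor$, and call the times in $(n-\tau,n]$ *late*. Define $\tilde f_I$ like $f_I$, but using only paths that stay within $r/3$ of $I$ at all late times. Define $\tilde f_{I'}$ in the same way.

For each of the at most three intervals, with endpoints $a<b$, consider the bridges from $-3T$ to $a$ and from $3T$ to $b$. During the late times their straight lines move by at most $7T\tau/n\le7rn^{-\delta/3}$. Also $\tau^{3/4}\le rn^{-3\delta/4}$. By Lemma 3, outside an event of probability $1/n$, each of these bridges gives mass at least $3/4$ to paths that stay within $r/3$ of their endpoint at all late times.

By monotonicity, every bridge from $\mathcal W$ to $[a,b]$ then stays in $[a-r/3,b+r/3]$ at all late times with probability at least $1/2$. So, outside that event,
$$|(f_I-f_{I'})-(\tilde f_I-\tilde f_{I'})|\le\log2\quad\text{on }\mathcal W. \tag{5.9}$$

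Let $\phi$ be the indicator of the $r/2$-neighborhood of $I$, convolved with a fixed smooth probability density supported in $[-1,1]$. Then $\phi=1$ within $r/3$ of $I$, and $\phi=0$ within $r/3$ of $I'$. The Fourier transform of the mollifier decays faster than any power. Hence the Cameron–Martin norm of $\phi$ for $G_1$ satisfies
$$\|\phi\|_{\mathcal H}^2=C\int\frac{|\hat\phi|^2}{\sigma}\,d\omega\le C\int\min(n^2,\omega^{-2})\,|\omega|^{1-\alpha}\,d\omega\le Cn^\alpha.$$

For late $k$ write $G_k=\zeta_k\phi/\|\phi\|_{\mathcal H}+G_k^\perp$, where $\zeta_k$ is standard normal and independent of $G_k^\perp$. Let $\zeta=-\tau^{-1/2}\sum_{k\text{ late}}\zeta_k$. The restrictions on the paths give the exact identity
$$\tilde f_I(x)-\tilde f_{I'}(x)=\Lambda\zeta+h(x),\qquad\Lambda=\sqrt\tau/\|\phi\|_{\mathcal H}\ge c\,r^{2/3}n^{-\delta},$$
where the function $h$ is independent of the standard normal $\zeta$. So the maximum over $X$ has density at most $1/\Lambda$. By (5.9), the probability in the lemma is at most $Cu/\Lambda+1/n$. ∎

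### 5.3. A recursion from large scales to small scales

For large $\ell$ put
$$n=\lceil\ell^3\rceil,\qquad\ell_1=n^{0.34},\qquad\ell_2=n^{0.48}.$$
Both $\ell_1$ and $\ell_2$ are at least $\ell^{1.02}$. The next lemma says that, after $n$ steps, a shock of width at most $\ell_1$ has very likely become either narrower than $\ell$ or wider than $\ell_2$.

**Lemma 9.** *For large $\ell$, all $\varepsilon>0$ and all $N>n$,*
$$\mathbb P(B_0(\ell))\le\mathbb P(B_n(\ell_1))+\mathbb P(B_0(\ell_2))+\ell^{-\delta}.$$

*Proof.* If $\varepsilon>n^{-1/4}$, then (5.3) bounds the left side by $C\ell^{-1/20}$. So assume $\varepsilon\le n^{-1/4}$.

Condition on $(F_k)_{k>n}$. This determines $U_n^0$, $U_n^\varepsilon$ and $Y_n$. Move the spatial origin to $Y_n$. By independence and stationarity, $(F_k)_{k\le n}$ keeps its original law. For $v\in\{0,\varepsilon\}$ put
$$Z^v(x,I)=\int_IZ_{0,n}(x,z)U_n^v(z)\,dz,\qquad Z=Z^0+Z^\varepsilon,\qquad f_I(x)=\log Z(x,I).$$
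Lemma 8 applies with $\lambda=U_n^0+U_n^\varepsilon$.

*Cells.* Let $r_j=2^j\ell_1$, and choose $m=O(\log n)$ with $n^{0.738}\le r_m<2n^{0.738}$. Partition $\mathcal R$ into the cells
$$I_0=[-r_0,r_0],\qquad I_j=(r_{j-1},r_j]\ \ (1\le j\le m),\qquad I_{m+1}=(r_m,4T],\qquad I_{-j}=-I_j.$$
Write $f_j=f_{I_j}$. Call a pair $(i,j)$ *separated* if $|i-j|\ge2$, and call $l=\max(|i|,|j|)$ its *rank*. The cells of a separated pair are at distance at least $r_l/4$. Finally, set
$$M=[-r_1,r_1],\qquad M'=[-r_2,r_2],\qquad O=I_{-m-1}\cup I_{m+1},$$
$$K=\ell^{1/5}\le n^{1/15},\qquad\gamma_l=r_l\,n^{-0.248}=2^ln^{0.092}.$$

*Good events.* Consider the following five events. Each is followed by the estimate that makes it likely.

**(E1)** $\Gamma(\mathcal W,[-r_l,r_l])\le\gamma_l$ for all $l\le m$.

By (5.5), each of these inequalities fails with probability at most $12n^{-\delta}$.

**(E2)** $|f_i(0)-f_j(0)|>2\gamma_l$ for every separated pair of rank $l\le m$.

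By Lemma 8, each fails with probability at most $Cr_l^{1/3}n^{-0.247}\le Cn^{-\delta}$.

**(E3)** The set of $x\in\mathcal W$ at which $|f_i(x)-f_j(x)|\le2K$ for some separated pair of rank $m+1$ has measure less than $\ell$.

By Lemma 8 and Fubini's theorem, its mean measure is at most $CmTKn^{-0.491}\le Cmn^{0.327}$, whereas $\ell\ge n^{1/3}/2$.

**(E4)** $\big|\max_{\mathcal W}(f_M-f_O)\big|>n^{0.485}$.

By Lemma 8, this fails with probability at most $Cn^{-0.006}$.

**(E5)** $\Gamma(J,\mathcal R)\le n^{0.485}$ for every interval $J\subset\mathcal W$ of length $2\ell_2$.

Each such $J$ lies in one of at most $n$ fixed subintervals of $\mathcal W$ of length $4\ell_2$. So (5.6), with $p$ large, bounds the failure probability by $1/n$.

Together with Lemma 7, these estimates show that (5.7) and (E1)–(E5) all hold outside an event of probability $Cn^{-\delta}\log^2n\le\ell^{-\delta}$.

Suppose they all hold, that $B_0(\ell)$ occurs, and that neither $B_n(\ell_1)$ nor $B_0(\ell_2)$ occurs. We derive a contradiction. First note that (E1), (E2) and (5.4) give
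$$f_i-f_j\text{ has constant sign and }|f_i-f_j|>2K\text{ on }\mathcal W \tag{5.10}$$
for every separated pair of rank at most $m$.

*Step 1: locating the shock.* Since $Y_n=0$ and $B_n(\ell_1)$ fails,
$$D_n>n^{0.068}\text{ on }(r_0,\infty),\qquad D_n<-n^{0.068}\text{ on }(-\infty,-r_0). \tag{5.11}$$
If $Y_0>2T$, then (5.7) and (5.11) give
$$1=e^{D_0(Y_0)}=\int e^{D_n(x_n)}\,dQ_{Y_0}^0\ge\tfrac34\exp(n^{0.068}),$$
which is false. The case $Y_0<-2T$ is excluded in the same way, using $Q_{Y_0}^\varepsilon$ and $e^{-D_n}$. So $|Y_0|\le2T$, and (5.7) yields
$$\tfrac34U_0^v(x)\le Z^v(x,\mathcal R)\le U_0^v(x)\qquad(x\in\mathcal W,\ v\in\{0,\varepsilon\}). \tag{5.12}$$
The interval $\{|D_0|\le K\}$ contains $Y_0$ and has length in $(\ell,\ell_2]$, so it lies in $\mathcal W$. Choose a point $x_*$ in it that is outside the set in (E3).

*Step 2: from $x_*$, both polymers give weight to $M$.* Use $|D_0(x_*)|\le K$, (5.12), and the fact that there are $O(\log n)$ cells. For each $v\in\{0,\varepsilon\}$ we find an index $i(v)$ with
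$$Z^v(x_*,I_{i(v)})\ge e^{-2K}Z(x_*,\mathcal R). \tag{5.13}$$
Since $n^{0.068}>2K$, (5.11) forces $i(0)\le0\le i(\varepsilon)$.

By (5.13), $|f_{i(0)}(x_*)-f_{i(\varepsilon)}(x_*)|\le2K$. By (5.10) and the choice of $x_*$, the pair $(i(0),i(\varepsilon))$ is therefore not separated. So both indices lie in $\{-1,0,1\}$, and both cells lie in $M$. Now (5.13), (E1) and (5.4) give
$$Z^v(x,M)\ge e^{-2K-\gamma_2}Z(x,M')\qquad(x\in\mathcal W,\ v\in\{0,\varepsilon\}). \tag{5.14}$$

*Step 3: the central cells dominate on a long interval.* For $3\le|j|\le m$, the pair $(i(0),j)$ is separated, and $f_{i(0)}(x_*)-f_j(x_*)\ge-2K$ by (5.13). By (5.10), $Z(x,I_j)\le Z(x,M)$ on all of $\mathcal W$.

Similarly $f_M(x_*)-f_O(x_*)\ge-2K$, so (E4) forces $\max_{\mathcal W}(f_M-f_O)>n^{0.485}$. Let $J\subset\mathcal W$ be an interval of length $2\ell_2$ containing a maximizer. By (E5) and (5.4), $Z(x,O)\le Z(x,M)$ on $J$. Hence
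$$Z(x,\mathcal R)\le2m\,Z(x,M')\qquad(x\in J).$$

Combining this with (5.14) and (5.12), for all $x\in J$ we get
$$|D_0(x)|\le2K+\gamma_2+\log(2m)+1\le n^{0.096}=\ell_2^{1/5}.$$
Since $|J|=2\ell_2$, the event $B_0(\ell_2)$ occurs. This is the desired contradiction. ∎

*Proof of Proposition 6.* The probability of $B_n(\ell_1)$ with horizon $N$ equals that of $B_0(\ell_1)$ with horizon $N-n$. So Lemma 9 gives
$$q_\varepsilon(\ell)\le q_\varepsilon(\ell_1)+q_\varepsilon(\ell_2)+\ell^{-\delta}.$$
Choose $\ell_0$ so large that this holds for all $\ell\ge\ell_0$ and that $\ell_0^{-0.02\delta}\le1/4$. This choice does not depend on $\varepsilon$.

The number $A=\sup_{\ell\ge\ell_0}\ell^\delta q_\varepsilon(\ell)$ is finite by (5.3). Since $\ell_1,\ell_2\ge\ell^{1.02}$, the recursion gives $A\le A/2+1$. Hence $A\le2$. ∎

### 5.4. Narrow shocks force exceptional slopes

For $a>0$ define
$$R_a(\mu)=\log\frac{\mu(x_1\in[a,a+1])}{\mu(x_1\in[-a-1,-a])}.$$
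For rationals $v<v'$ set
$$\Delta_a^N=R_a(Q_0^{v'})-R_a(Q_0^v),\qquad\Delta_a(v,v')=R_a(\mu_{v'})-R_a(\mu_v).$$
Under any Gibbs measure, $x_1$ has a positive density. So Proposition 4 gives $\Delta_a^N\to\Delta_a(v,v')$ in probability.

Up to an additive constant, the log-likelihood ratio of $x_1$ under $Q_0^{v'}$ and $Q_0^v$ is the increasing function $D=\log(U_1^{v'}/U_1^v)$. Therefore
$$0\le D(a)-D(-a)\le\Delta_a^N\le\int_{-a-1}^{a+1}D'(z)\,dz. \tag{5.15}$$
By symmetry, the increments of $D$ have the same law as those of $D_0$ with $\varepsilon=v'-v$ and horizon $N-1$.

Let $\ell\ge\ell_0$ and $b=a+1+\ell$. If $\Delta_b^N<1$, then $D$ varies by less than $1$ on $[-b,b]$. In that case, for each $|z|\le a+1$, the set $\{y:|D(y)-D(z)|\le\ell^{1/5}\}$ is longer than $\ell$. By (5.15) and the Palm formula (5.2),
$$\mathbb E\big[\Delta_a^N\,\mathbf 1\{\Delta_b^N<1\}\big]\le(2a+2)(v'-v)\,\mathbb P(B_0(\ell)),$$
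where the right side has horizon $N-1$. Fatou's lemma and Proposition 6 give
$$\mathbb E\big[\Delta_a(v,v')\,\mathbf 1\{\Delta_b(v,v')<1\}\big]\le4(a+1)(v'-v)\,\ell^{-\delta}. \tag{5.16}$$

Fix rationals $v_1<v_2$, and let $\mathcal N$ be the event that $\mathcal E\cap[v_1,v_2]=\emptyset$. It suffices to prove $\mathbb P(\mathcal N)=0$.

Divide $[v_1,v_2]$ into $j$ equal parts and sum (5.16) over them. On $\mathcal N$ the function $v\mapsto R_b(\mu_v)$ is continuous on $[v_1,v_2]$. So for large $j$ all the indicators equal one, and the sum telescopes. By Fatou's lemma,
$$\mathbb E\big[\Delta_a(v_1,v_2)\,\mathbf 1_{\mathcal N}\big]\le4(a+1)(v_2-v_1)\,\ell^{-\delta}.$$
Let $\ell\to\infty$. Almost surely on $\mathcal N$, we get $\Delta_a(v_1,v_2)=0$ for all $a\in\mathbb N$.

Pass to a subsequence of horizons along which the laws of $x_1$ under $Q_0^{v_1}$ and $Q_0^{v_2}$ converge almost surely. By (5.15), on $\mathcal N$ the oscillation of their log-likelihood ratio tends to zero on each $[-a,a]$. Hence $x_1$ has the same law under $\mu_{v_1}$ and $\mu_{v_2}$.

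This is impossible, because the law of $x_1$ under a Gibbs measure determines the law of every $x_k$. To see this, let $\nu_k$ be the law of $x_k$ and put $\eta_k(dz)=\nu_k(dz)/Z_{0,k}(0,z)$. By the Gibbs property, $\eta_k$ has density
$$y\longmapsto\int g(z-y)\,e^{-F_{k+1}(z)}\,\eta_{k+1}(dz).$$
Up to the factor $g(y)$, this is the two-sided Laplace transform of $e^{-z^2/2-F_{k+1}(z)}\eta_{k+1}(dz)$. It is finite almost everywhere, hence everywhere by convexity. By uniqueness of Laplace transforms, $\nu_k$ determines $\nu_{k+1}$.

So almost surely on $\mathcal N$, the ratio $x_k/k$ has the same law under $\mu_{v_1}$ and $\mu_{v_2}$ for every $k$. This contradicts $v_1\ne v_2$. Therefore $\mathbb P(\mathcal N)=0$, and Theorem 2 is proved. ∎

## References

[BC] Y. Bakhtin, H.-B. Chen, *Dynamic polymers: invariant measures and ordering by noise*, Probab. Theory Related Fields 183 (2022), 167–227; arXiv:2101.05653.

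[BL] Y. Bakhtin, L. Li, *Thermodynamic limit for directed polymers and stationary solutions of the Burgers equation*, Comm. Pure Appl. Math. 72 (2019).

[BFS] E. Bates, W.-T. Fan, T. Seppäläinen, *Intertwining the Busemann process of the directed polymer model*, arXiv:2307.10531.

[BR] V. I. Bogachev, M. Röckner, *Regularity of invariant measures on finite and infinite dimensional spaces and applications*, J. Funct. Anal. 133 (1995). See also Section 3.1 of Bogachev, Krylov, Röckner, Shaposhnikov, *Fokker–Planck–Kolmogorov Equations*, AMS, 2015.

[CSY] F. Comets, T. Shiga, N. Yoshida, *Directed polymers in a random environment: path localization and strong disorder*, Bernoulli 9 (2003).

[Cr] H. Crauel, *Markov measures for random dynamical systems*, Stochastics Stochastics Rep. 37 (1991).

[DR] A. Dunlap, L. Ryzhik, *Viscous shock solutions to the stochastic Burgers equation*, arXiv:2009.04369.

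[FGS] F. Flandoli, B. Gess, M. Scheutzow, *Synchronization by noise for order-preserving random dynamical systems*, Ann. Probab. 45 (2017).

[Fr] J. Fritz, *Stationary measures of stochastic gradient systems, infinite lattice models*, Z. Wahrsch. Verw. Gebiete 59 (1982).

[Ge] H.-O. Georgii, *Gibbs Measures and Phase Transitions*, de Gruyter, 1988.

[GRSS] S. Groathouse, F. Rassoul-Agha, T. Seppäläinen, E. Sorensen, *Jointly invariant measures for the Kardar–Parisi–Zhang equation* (2025).

[HS] R. Holley, D. Stroock, *In one and two dimensions, every stationary measure for a stochastic Ising model is a Gibbs state*, Comm. Math. Phys. 55 (1977).

[JR] C. Janjigian, F. Rassoul-Agha, *Busemann functions and Gibbs measures in directed polymer models on $\mathbb Z^2$*, Ann. Probab. 48 (2020).

[JRS] C. Janjigian, F. Rassoul-Agha, T. Seppäläinen, *Rooted Gibbs-DLR measures in planar directed polymers*, arXiv:2608.09881.

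[KR] S. Karlin, Y. Rinott, *Classes of orderings of measures and related correlation inequalities I*, J. Multivariate Anal. 10 (1980).

[La] H. Lacoin, *Influence of spatial correlation for directed polymers*, Ann. Probab. 39 (2011).

[Me] O. Mejane, *Upper bound of a volume exponent for directed polymers in a random environment*, Ann. Inst. H. Poincaré Probab. Statist. 40 (2004).
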